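\documentclass[11pt,a4paper]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Round}{\textsc{Round}}
\newcommand{\classP}{\mathsf{P}}
\newcommand{\classNP}{\mathsf{NP}}
\newcommand{\classQP}{\mathsf{QP}}

\title{The Approximability of Minimum Birkhoff Decomposition}
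\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every doubly stochastic $n\times n$ matrix is a convex combination of permutation matrices. Finding a combination with the fewest terms is $\classNP$-hard. Birkhoff's algorithm from 1946 is an $n$-approximation, and it has been open whether a ratio of $n^{1-\eps}$, or even a constant ratio, can be achieved in polynomial time.

We prove three results. First, Birkhoff's algorithm is essentially optimal: there is no $n^{1-\eps}$-approximation, provided that random subset sum with low Hamming weight is hard. Second, this barrier comes from the precision of the input. If the entries have a common denominator of $b$ bits, we obtain a ratio of $O(\sqrt{nb\log n})$ in general and $O(b\log n)$ for dense matrices. Under the same hypothesis, the latter is optimal up to a factor of $n^{o(1)}$ whenever $b=n^\beta$ with $0<\beta\le 1$. Third, there is no constant-factor approximation unless $\classP=\classNP$, even for $b=O(\log n)$.
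\end{abstract}

\section{Introduction}

Many allocation and scheduling methods produce a fractional assignment, that is, a doubly stochastic matrix. To put it into effect, one writes it as a convex combination of permutation matrices, which is always possible by the theorem of Birkhoff and von Neumann~\cite{Bir46,vN53}. The number of terms matters. A switch that serves a traffic matrix must be reconfigured once for each term~\cite{CCH99,VIT21}. An authority that assigns objects by lottery~\cite{HZ79} may want to publish the list of possible outcomes. How short a decomposition can be found efficiently?

The number of terms has been studied for over sixty years~\cite{JDM60,Bru82}. Minimizing it is $\classNP$-hard~\cite{DU16}, even when the optimum is a small constant~\cite{KLS17}, and the problem is one of the ten in the benchmark library QOBLIB~\cite{QOBLIB}. Its approximability, however, has remained open. To our knowledge, no polynomial-time algorithm was known to improve substantially on the factor $n$ of Birkhoff's algorithm, and hardness was known only for a constant factor.

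We show that the factor $n$ cannot be improved to $n^{1-\eps}$, under an average-case hypothesis on subset sum. The reason is that a short decomposition is a short description of the matrix. An approximation algorithm is therefore a compression algorithm, and we build matrices that have short decompositions but look incompressible.

This argument needs entries with about $n$ bits, whereas the entries in applications tend to be much shorter. We show that this makes a real difference. As soon as the entries have at most $n^{1-\Omega(1)}$ bits, a ratio of $n^{1-\Omega(1)}$ is achievable. For dense matrices, our upper and lower bounds meet at every polynomial precision. Short entries do not make the problem easy, though: a reduction from Label Cover rules out constant ratios even for entries with $O(\log n)$ bits.

\section{Preliminaries}

A \emph{line} of a matrix is a row or a column. Let $\calC$ be the cone of nonnegative $n\times n$ matrices in which all lines have the same sum, where $n\ge2$. For $X\in\calC$ we call this sum the \emph{value} $\val{X}$. We write $X(e)$ for the entry at position $e$ and $\nnz(X)$ for the number of nonzero entries. Inequalities between matrices are entrywise, and logarithms have base 2.

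We clear denominators, so the input is a nonzero integer matrix $A\in\calC$ of value $W$. It represents the doubly stochastic matrix $A/W$. A \emph{decomposition} with $k$ terms is an identity $A=\sum_{i=1}^k w_iP_i$, with permutation matrices $P_i$ and real weights $w_i>0$.

\begin{problem}[\textsc{Minimum Birkhoff Decomposition}]
Given $A$, find a decomposition with the smallest number of terms. We denote this number by $\OPT(A)$, or by $\OPT$.
\end{problem}

\subsection{Structural Properties}

\noindent\textbf{Precision and Density.} The \emph{precision} of $A$ is the number $b$ of bits of $W$, so $2^{b-1}\le W<2^b$. We call $A$ \emph{dense} if $\nnz(A)\ge n^2/2$.

\medskip
\noindent\textbf{Birkhoff's Algorithm.} Every positive entry of a matrix $X\in\calC$ lies on a permutation contained in the support of $X$. Birkhoff's algorithm finds such a permutation by bipartite matching, subtracts it with the largest feasible weight, and repeats. Each step creates a new zero, so there are at most $\nnz(X)$ terms. On the other hand, a permutation covers only $n$ entries. Hence
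\begin{equation}\label{eq:trivial}
\nnz(A)/n\;\le\;\OPT\;\le\;\nnz(A)\;\le\;n^2,
\end{equation}
and the algorithm is an $n$-approximation.

\medskip
\noindent\textbf{Granularity.} A matrix is \emph{$u$-integral} if its entries are multiples of $u$. On a $u$-integral $X\in\calC$, all weights chosen by Birkhoff's algorithm are multiples of $u$. It therefore returns at most $\val{X}/u$ terms.

\medskip
\noindent\textbf{Partial Permutations.} A \emph{partial permutation matrix} is a 0/1 matrix with at most one 1 in each line. By K\H{o}nig's edge coloring theorem, a nonnegative integer matrix with line sums at most $D$ is a sum of $D$ partial permutation matrices.

\subsection{Results and Contribution}

Table~\ref{tab} collects our bounds. The polynomial lower bounds in Section~\ref{sec:lwss} are conditional on the low-weight subset sum hypothesis (LWSS, Hypothesis~\ref{hyp}). This is a cryptographic assumption, and it is not known to follow from $\classP\ne\classNP$. The lower bounds in Section~\ref{sec:np} use only worst-case assumptions. We write $\classQP$ for quasi-polynomial time.

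\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|}\hline
Instances & Upper & Lower\\\hline\hline
General & $n$ \cite{Bir46} & $n^{1-\eps}$ (LWSS)\\\hline
Dense, $b\le n^\beta$ & $O(n^\beta\log n)$ & $n^{\beta-\eps}$ (LWSS)\\\hline
$b\le n^\beta$ & $O(n^{(1+\beta)/2}\sqrt{\log n})$ & $n^{\beta-\eps}$ (LWSS)\\\hline
$b=O(\log n)$ & $O(\sqrt n\log n)$ & any constant ($\classP\ne\classNP$)\\
 & & $2^{\log^{1-\eps}n}$ ($\classNP\not\subseteq\classQP$)\\\hline
\end{tabular}
\caption{Approximation ratios, for constants $0<\beta\le1$ and $\eps>0$.}\label{tab}
\end{table}

In Section~\ref{sec:alg} we give a deterministic polynomial-time algorithm that finds a decomposition with
\[
O\bigl(b\cdot\OPT+\min\{\OPT^2,\;nb\log n\}\bigr)
\]
terms. It solves a linear program that distributes $A$ over the binary scales $1,2,4,\dots$, and then rounds the solution in two different ways.

Under LWSS, these results determine the optimal exponent for general matrices, and for dense matrices at each precision $n^\beta$. They also show that the class $b\le n^\beta$ admits a ratio of $n^{1-\Omega(1)}$ exactly when $\beta<1$. We leave open the optimal exponent for sparse matrices of low precision, and whether the bound $n^{1-\eps}$ holds under $\classP\ne\classNP$.

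\subsection{Related Work}

Johnson, Dulmage and Mendelsohn~\cite{JDM60} and Brualdi~\cite{Bru82} bound the number of terms that Birkhoff's algorithm may use. Dufoss\'e and U\c{c}ar~\cite{DU16} prove $\classNP$-hardness, and Dufoss\'e et al.~\cite{DKPU18} show that heuristics of Birkhoff's type can miss the optimum. Closest to our work are Kulkarni, Lee and Singh~\cite{KLS17}. They prove hardness for a constant optimum, which excludes an approximation scheme. They also give a logarithmic approximation for the regime in which the optimum is constant. Our algorithm runs in polynomial time regardless of the optimum. Valls, Iosifidis and Tassiulas~\cite{VIT21} bound the number of terms needed to approximate the matrix in Frobenius norm, without comparing it to $\OPT$. For recent heuristics, see~\cite{QOBLIB,MS26}.

The related problem of splitting a flow into few paths is known to have no approximation scheme~\cite{HHKRS12}. C\'aceres et al.~\cite{CCG24} use powers of two as weights to approximate a variant with negative weights. Our weights must be positive, and this is the main difficulty in Section~\ref{sec:alg}.

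Deriving hardness of minimization from pseudorandomness is familiar from circuit complexity~\cite{RR97,KC00}. The last step of our subset sum reduction is the search-to-decision argument of Impagliazzo and Naor~\cite{IN96}; see also~\cite{MM11}. Our Label Cover reduction charges for each label that carries flow, an idea from the hardness of fixed-cost flow~\cite{EKS05}.

\section{Hardness}

\subsection{Birkhoff's Ratio Is Essentially Optimal}\label{sec:lwss}

In \emph{random subset sum} with parameters $(m,s,q)$, we draw $a\in\ZZ_q^m$ uniformly, and we draw $x\in\{0,1\}^m$ uniformly among the vectors with exactly $s$ ones. The task is to find $x$, given $q$, $a$ and $t=\ip{a}{x}\bmod q$.

\begin{hypothesis}[LWSS]\label{hyp}
Let $\delta\in(0,1/2]$ be any constant and $s=\lceil m^\delta\rceil$. No randomized polynomial-time algorithm solves random subset sum with probability $m^{-O(1)}$ for all large $m$ and all $m$-bit primes $q$.
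\end{hypothesis}

The problem is known as low-weight knapsack~\cite{NS05} and as planted $k$-SUM in the sparse regime~\cite{ASSVV24}. The particular parameters above are our choice. Meet-in-the-middle takes time roughly $\binom{m}{s/2}$, and the polynomial-time lattice attack~\cite{LO85} is known to succeed when $q$ has on the order of $m^2$ bits. For our parameters we know of no attack that runs in time $2^{m^{o(1)}}$.

\begin{theorem}\label{thm:lwss}
Assume LWSS, and let $\beta\in(0,1]$ and $\eps\in(0,\beta)$ be constants. No randomized polynomial-time algorithm approximates \textsc{Minimum Birkhoff Decomposition} within a factor of $n^{\beta-\eps}$, even on dense matrices of precision at most $n^\beta$. In particular, there is no $n^{1-\eps}$-approximation.
\end{theorem}

Here a randomized algorithm must succeed with probability at least $2/3$. The idea is to fill a matrix with many sparse sums of the same numbers $a_1,\dots,a_m$. Each $a_i$ then occurs only a few times in each line, so a few permutations of weight $a_i$ account for all its occurrences. A matrix of independent random numbers has no short decomposition, by the following count.

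\begin{lemma}\label{lem:count}
At most $\bigl((n+1)^n(W+1)\bigr)^K$ matrices in $\{0,\dots,W\}^{n\times n}$ are real linear combinations of $K$ partial permutation matrices.
\end{lemma}

\begin{proof}
There are at most $(n+1)^{nK}$ ways to choose the $K$ matrices. Their span has dimension at most $K$, so there is a set of at most $K$ positions whose entries determine each of its elements.
\end{proof}

We also use the theorem of Goldreich and Levin.

\begin{theorem}[\cite{GL89}]\label{thm:gl}
Let $x\in\{0,1\}^m$ and $y$ be jointly distributed, and let $r\in\{0,1\}^m$ be uniform and independent of them. Suppose a randomized algorithm computes $\ip{r}{x}\bmod 2$ from $(y,r)$ with probability at least $1/2+\eta$. Using it as a subroutine, one can compute $x$ from $y$ with probability $(\eta/m)^{O(1)}$ in time $(m/\eta)^{O(1)}$.
\end{theorem}

We state the reduction for general parameters.

\begin{proposition}\label{prop:red}
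There is a constant $c>0$ with the following property. Let $1\le s\le m\le N$ with $N\ge 2$, and let $q$ be a prime with $2s<q\le2^N$. Suppose a randomized polynomial-time algorithm has approximation ratio at most
\[
\gamma=\frac{c\log q}{(s+\log N)\log N}
\]
on dense $2N\times2N$ matrices of precision at most $\log q+O(\log N)$. Then random subset sum with parameters $(m,s,q)$ can be solved with probability $N^{-O(1)}$ in time $N^{O(1)}$.
\end{proposition}

\begin{proof}
We identify $\ZZ_q$ with $\{0,\dots,q-1\}$. We first build a test that receives $a$ and $N^2$ numbers $t_{uv}\in\ZZ_q$, where $u,v\in[N]$. In the \emph{planted} case, $t_{uv}=\ip{a}{x^{uv}}\bmod q$ for independent uniform vectors $x^{uv}$ with $s$ ones. In the \emph{uniform} case, the $t_{uv}$ are independent and uniform. Set
\[
D=\lceil 6Ns/m+\log(20Nm)\rceil,\qquad k=mD+Ns+1,\qquad W=kq,
\]
and note that $k=O(N(s+\log N))$.

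We use a standard way to balance a matrix. For an $N\times N$ matrix $T$ and a number $w$, let
\[
\Phi(T,w)=\begin{pmatrix}T&wI-\mathrm{diag}(T\mathbf 1)\\ wI-\mathrm{diag}(T^{\top}\mathbf 1)&T^{\top}\end{pmatrix}.
\]
The map $\Phi$ is linear in $(T,w)$, and all lines of $\Phi(T,w)$ have sum $w$. If $Q$ is a partial permutation matrix, then $\Phi(Q,1)$ is a permutation matrix.

The test sets $T(u,v)=t_{uv}+sq$ and $A=\Phi(T,W)$. The line sums of $T$ are at most $N(s+1)q\le W$. Thus $A\in\calC$, with $n=2N$. Moreover, $A$ is dense and has precision at most $\log q+O(\log N)$.

\paragraph{(Planted case)} Let $G_i(u,v)=x^{uv}_i$ for $i\in[m]$. Reducing $\ip{a}{x^{uv}}$ modulo $q$ subtracts $q$ fewer than $s$ times. Hence, over the integers,
\[
T=\sum_{i=1}^m a_iG_i+qG_0
\]
for a matrix $G_0$ with entries in $\{1,\dots,s\}$. The line sums of $G_0$ are at most $Ns$. For $i\ge1$, each line sum of $G_i$ is binomial with mean $Ns/m\le D/6$. By a Chernoff bound, it exceeds $D$ with probability at most $2^{-D}$. There are $2Nm$ such lines, so with probability at least $9/10$ none of them does.

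In that event, K\H{o}nig's theorem gives $T=\sum_{j=1}^{k-1}w_jQ_j$, with partial permutation matrices $Q_j$ and weights $0\le w_j\le q$. Therefore
\[
A=\sum_{j=1}^{k-1}w_j\,\Phi(Q_j,1)+\Bigl(W-\sum_{j=1}^{k-1}w_j\Bigr)\Phi(0,1),
\]
and $\OPT(A)\le k$.

\paragraph{(Uniform case)} Now $A$ is uniformly distributed over $q^{N^2}$ matrices. Since $q\le 2^N$, there is an absolute constant $c'$ such that $\log\bigl((n+1)^n(W+1)\bigr)\le c'N\log N$. Let $K=\lfloor N\log q/(2c'\log N)\rfloor$. By Lemma~\ref{lem:count}, we have $\OPT(A)\le K$ with probability at most $q^{-N^2/2}\le1/9$.

\paragraph{(Recovering $x$)} If $c$ is small enough, then $\lfloor\gamma k\rfloor\le K$. The test runs the approximation algorithm and accepts if it returns a valid decomposition with at most $K$ terms. It accepts with probability at least $3/5$ in the planted case and at most $1/9$ in the uniform case.

We turn this into a test $\mathcal T$ for a single pair $(a,t)$. Order the $N^2$ positions and put $t$ at a random one. Fill the earlier positions with fresh planted numbers and the later ones with uniform numbers, and run the test above. Let $p_1$ be the probability that $\mathcal T$ accepts $(a,\ip{a}{x}\bmod q)$. Let $p_0$ be the probability that it accepts a uniform pair. A telescoping sum shows that $p_1-p_0\ge1/(3N^2)$.

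Finally, given $a$, $t=\ip{a}{x}\bmod q$ and $r\in\{0,1\}^m$, we predict the parity of the integer $\ip{r}{x}\in\{0,\dots,s\}$. Draw $v\in\{0,\dots,2s-1\}$ and $z\in\ZZ_q$ uniformly, and run $\mathcal T$ on $(a+zr,\,t+zv)$ modulo $q$. Output $v\bmod 2$ if it accepts, and a random bit otherwise.

Conditioned on $(x,r,v)$, the vector $a'=a+zr$ is uniform and independent of $z$, and
\[
t+zv=\ip{a'}{x}+z\,(v-\ip{r}{x})\pmod q.
\]
If $v=\ip{r}{x}$, the pair is planted. Otherwise $v-\ip{r}{x}$ is invertible modulo $q$, and the pair is uniform. Half of the values of $v$ have each parity, so the prediction is correct with probability $1/2+(p_1-p_0)/(4s)$. Theorem~\ref{thm:gl} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lwss}]
Let $\delta=\eps/2$ and $s=\lceil m^\delta\rceil$. Let $q$ be an $m$-bit prime and $N=\lceil(2m)^{1/\beta}\rceil$. For large $m$, the matrices in Proposition~\ref{prop:red} have precision at most $2m\le n^\beta$. Moreover, $\gamma=\Omega(m^{1-\delta}/\log m)$, whereas $n^{\beta-\eps}=O(m^{1-\eps})$. An $n^{\beta-\eps}$-approximation would therefore contradict LWSS.
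\end{proof}

\paragraph{Other Parameters.} Proposition~\ref{prop:red} also applies to subset sum with unrestricted weight. Take $s=\lfloor m/2\rfloor$, $N=\lceil m^{2-\delta}\rceil$ and an $N$-bit prime $q$, which is just outside the reach of the attack in~\cite{LO85}. If these instances are hard for every small $\delta>0$, then there is no $n^{1/2-\eps}$-approximation.

\paragraph{Other Decompositions.} By Lemma~\ref{lem:count}, Theorem~\ref{thm:lwss} remains true if the terms may be partial permutation matrices, or if the weights may be negative.

\subsection{Hardness for Short Entries}\label{sec:np}

The counting argument gives nothing when $b=O(\log n)$. In this regime we obtain hardness from worst-case assumptions.

\begin{theorem}\label{thm:np}
\textsc{Minimum Birkhoff Decomposition} is $\classNP$-hard to approximate within any constant factor, even if $W\le n^2$. Unless $\classNP\subseteq\classQP$, these instances have no polynomial-time $2^{\log^{1-\eps}n}$-approximation for any constant $\eps>0$.
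\end{theorem}

We outline the reduction here and give the proof in Appendix~\ref{app:np}. We view a matrix as a digraph with capacities, and a permutation as a set of disjoint cycles. Each label of each vertex of a Label Cover instance is a node. Its entry arc can be used only by cycles through one common root, so each permutation opens at most one label on each side. Two hubs force the load entering a label to be passed on along arcs that encode the constraints. A short decomposition must therefore support a large flow on few labels, and this yields a good labeling. We balance the matrix with entries equal to 1. Permutations through these entries have weight at most 1, which is too little to affect the argument.

\section{Approximation Algorithms}\label{sec:alg}

\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time algorithm that returns a decomposition with $O\bigl(b\cdot\OPT+\min\{\OPT^2,\,nb\log n\}\bigr)$ terms.
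\end{theorem}

\begin{corollary}\label{cor:ratio}
\textsc{Minimum Birkhoff Decomposition} can be approximated in polynomial time within $O(b+\OPT)$ and within $O(\sqrt{nb\log n})$. On dense matrices it can be approximated within $O(b\log n)$.
\end{corollary}

\begin{proof}
The ratio in Theorem~\ref{thm:alg} is $O(b+\min\{\OPT,\,nb\log n/\OPT\})$. The minimum is at most the geometric mean $\sqrt{nb\log n}$. If $b\le n$, then also $b\le\sqrt{nb}$. If $b>n$, Birkhoff's algorithm already has ratio $n\le\sqrt{nb}$. For dense matrices, \eqref{eq:trivial} gives $\OPT\ge n/2$.
\end{proof}

It is tempting to split $A$ into the binary digits of its entries, but the resulting matrices need not have equal line sums. We instead split $A$ within $\calC$ by a linear program, and then round each part to a suitable granularity. Rounding can overshoot an entry, and the excess must be taken from the parts of smaller granularity. Our two algorithms differ in how they make sure that this is possible. Theorem~\ref{thm:alg} follows by running both and keeping the better result.

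\subsection{A Linear Program over Binary Scales}

A term of weight $w$ can only use entries of size at least $w$. This suggests the following relaxation, with one matrix $X_j$ for each \emph{level} $j\in\{0,\dots,b-1\}$.
\begin{equation}\label{eq:lp}
\begin{array}{lll}
\min&\displaystyle\sum_j 2^{-j}\val{X_j}\\[2ex]
\text{s.t.}&\displaystyle\sum_j X_j=A\\[2ex]
&X_j\in\calC&\text{for all }j\\
&X_j(e)=0&\text{for all }j,e\text{ with }A(e)<2^j
\end{array}
\end{equation}
We compute a basic optimal solution $(X_j)$ and denote its objective value by $\lambda$. A position $e$ is \emph{split} if $X_j(e)>0$ for at least two levels $j$.

\begin{lemma}\label{lem:lp}
We have $1\le\lambda\le2\,\OPT$, and at most $2nb$ positions are split.
\end{lemma}

\begin{proof}
Assign each term $wP$ of an optimal decomposition to level $\max\{0,\lfloor\log w\rfloor\}$. This is feasible, and each term contributes less than 2 to the objective. Also, $\lambda\ge W/2^{b-1}\ge1$.

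Delete the variables that are fixed to zero. The remaining nonnegative variables are subject to $\nnz(A)$ equations for the entries and fewer than $2n$ equations per level for the line sums. A basic solution thus has at most $\nnz(A)+2nb$ positive variables. Each nonzero entry of $A$ needs one of them, and each split position needs at least two.
\end{proof}

Next we spread each $X_j$ geometrically over the levels below it. Define
\[
U_i=\sum_j\min\{1,2^{i-j}\}X_j\quad(-1\le i\le b-1),\qquad
Z_i=U_i-U_{i-1}=\sum_{j\ge i}2^{i-j-1}X_j\quad(0\le i\le b-1).
\]
These matrices lie in $\calC$. We have $U_{b-1}=A$, and $Z_i(e)=0$ whenever $A(e)<2^i$. Moreover,
\begin{equation}\label{eq:values}
\val{U_i}\le2^i\lambda\qquad\text{and}\qquad\val{Z_i}\le2^{i-1}\lambda.
\end{equation}
Call a position $e$ with $A(e)>0$ \emph{$i$-safe} if $\sum_{j<i}X_j(e)\le A(e)/2$. Every such position is $0$-safe. At safe positions, $Z_i$ is large enough to pay for a rounding error.

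\begin{lemma}\label{lem:safe}
If $e$ is $i$-safe, then $Z_i(e)\ge2^{i-2}$.
\end{lemma}

\begin{proof}
If $X_j(e)>0$, then $2^{-j}\ge1/A(e)$. Hence $Z_i(e)\ge2^{i-1}\sum_{j\ge i}X_j(e)/A(e)\ge2^{i-2}$.
\end{proof}

Both algorithms use the following subroutine.

\begin{lemma}\label{lem:round}
Given a rational $V\in\calC$, a rational $u>0$ and a set $F$ of positions, we can compute in polynomial time a $u$-integral matrix $Y=\Round(V,u,F)\in\calC$ such that
\begin{enumerate}
\item $Y(e)\le V(e)+u$ for all $e$;
\item $Y(e)\le V(e)$ if $e\in F$ or $V(e)=0$;
\item $\val{V}-(|F|+1)u\le\val{Y}\le\val{V}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, assume $u=1$. We may assume $V\neq0$. Let $\rho=\lfloor\val{V}\rfloor$. The transportation polytope $\{Y\in\calC:\val{Y}=\rho,\ Y\le\lceil V\rceil\}$ contains $\rho V/\val{V}$ and has integer data. We can therefore find an integer point $Y$ in it. While some $e\in F$ has $Y(e)>V(e)$, subtract from $Y$ a permutation matrix that contains $e$ and lies in the support of $Y$. This happens at most once for each $e\in F$, and each time it lowers $\val{Y}$ by 1.
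\end{proof}

\subsection{Rounding for a Large Optimum}

The first algorithm never overshoots at an unsafe position. This is affordable because the relevant unsafe positions are split, and there are few split positions.

\begin{algorithm}[ht]
\caption{Rounding with Protected Positions}\label{alg:large}
\DontPrintSemicolon
$R\gets A$\;
\For{$i=b-1,\dots,0$}{
$V\gets R-U_i$\;
$F_i\gets\{e: V(e)>0\text{ and $e$ is not $i$-safe}\}$\;
$Y_i\gets\Round(V,2^{i-2},F_i)$ and $R\gets R-Y_i$\;
}
Decompose each $Y_i$ and $R$ by Birkhoff's algorithm, and return all terms\;
\end{algorithm}

\begin{proposition}
Algorithm~\ref{alg:large} returns a decomposition of $A$ with $O(b\cdot\OPT+nb\log n)$ terms.
\end{proposition}

\begin{proof}
We claim that $U_i\le R\le A$ at the start of iteration $i$, so that $V\in\calC$. This holds for $i=b-1$, and $R$ never increases. Consider a position $e$ in iteration $i$. If $V(e)=0$ or $e\in F_i$, the new entry $R(e)$ is at least $U_i(e)\ge U_{i-1}(e)$. Otherwise $e$ is $i$-safe, and by Lemma~\ref{lem:safe} the new entry is at least $U_i(e)-2^{i-2}\ge U_{i-1}(e)$. This proves the claim, and it shows that the final $R$ is nonnegative.

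We now count the terms. We have $Y_{b-1}=0$. After iteration $i$, Lemma~\ref{lem:round} gives
\[
\val{R}\le\val{U_i}+(|F_i|+1)2^{i-2}.
\]
For $i\ge1$, this and \eqref{eq:values} imply $\val{Y_{i-1}}\le2^{i-1}\lambda+(|F_i|+1)2^{i-2}$. Since $Y_{i-1}$ is $2^{i-3}$-integral, it contributes at most $4\lambda+2|F_i|+2$ terms. The final $R$ is $\frac14$-integral. As $F_0=\emptyset$, it has value at most $\lambda+\frac14$ and contributes at most $4\lambda+1$ terms.

It remains to bound $\sum_i|F_i|$. Let $e\in F_i$. Then $A(e)>U_i(e)$, so $X_j(e)>0$ for some $j>i$. In particular, $A(e)\ge2^{i+1}$. Since $e$ is not $i$-safe, it is also used at a level below $i$, and hence it is split. Furthermore,
\[
2^{i+1}\le A(e)<2\sum_{j<i}\val{X_j}\le2^i\lambda.
\]
For a fixed $e$, at most $\log\lambda$ integers $i$ satisfy these inequalities. Lemma~\ref{lem:lp} thus gives $\sum_i|F_i|\le2nb\log\lambda$. The proposition follows from $\lambda\le2\,\OPT\le2n^2$.
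\end{proof}

\subsection{Rounding for a Small Optimum}

The second algorithm protects no position. Instead, it rounds each level so finely that all of its positions are safe. For $j\in\{1,\dots,b-1\}$, let $h(j)$ be the largest $h\in\{0,\dots,j-1\}$ with
\[
\sum_{i<h}\val{X_i}\le2^{j-1}.
\]
Then every position with $A(e)\ge2^j$ is $h(j)$-safe. Let $I_h=\{j:h(j)=h\}$.

\begin{algorithm}[ht]
\caption{Rounding at Safe Levels}\label{alg:small}
\DontPrintSemicolon
$M_0\gets U_0$, and $M_j\gets Z_j$ for $j=1,\dots,b-1$\;
\For{$h=b-2,\dots,0$}{
$V\gets\sum_{j\in I_h}M_j$, and $M_j\gets0$ for all $j\in I_h$\;
$Y_h\gets\Round(V,2^{h-2},\emptyset)$\;
$M_h\gets M_h+V-Y_h$\;
}
Decompose each $Y_h$ and $M_0$ by Birkhoff's algorithm, and return all terms\;
\end{algorithm}

\begin{proposition}
Algorithm~\ref{alg:small} returns a decomposition of $A$ with $O(b\cdot\OPT+\OPT^2)$ terms.
\end{proposition}

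\begin{proof}
The matrices $M_j$ and the matrices $Y_h$ computed so far always sum to $A$. A matrix $M_j$ can change only in iteration $j$ and, for $j\ge1$, in the later iteration $h(j)$, which sets it to zero. So only $M_0$ is left at the end.

We claim that each $M_j$ always lies in $\calC$ and vanishes wherever $A(e)<2^j$. This holds initially. In iteration $h$, every position $e$ with $V(e)>0$ has $A(e)\ge2^j$ for some $j\in I_h$. It is therefore $h$-safe, and $A(e)\ge2^h$. The matrix $M_h$ still has its initial value, so $M_h(e)\ge Z_h(e)\ge2^{h-2}$. By Lemma~\ref{lem:round}, $V-Y_h$ is at least $-2^{h-2}$ at these positions and zero elsewhere. This proves the claim.

Iteration $h$ raises $\val{M_h}$ by at most $2^{h-2}$. By \eqref{eq:values} and $\lambda\ge1$, we always have $\val{M_j}\le\frac34\cdot2^j\lambda$ for $j\ge1$, and $\val{M_0}\le\lambda+\frac14$. The final $M_0$ equals $A-\sum_hY_h$, so it is $\frac14$-integral and contributes at most $4\lambda+1$ terms.

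If $I_h$ is empty, then $Y_h=0$. Otherwise let $j^*=\max I_h$. The number of terms contributed by $Y_h$ is at most
\[
\frac{\val{Y_h}}{2^{h-2}}\le3\lambda\sum_{j\in I_h}2^{j-h}\le6\lambda\cdot2^{j^*-h}.
\]
If $j^*>h+1$, the maximality of $h(j^*)$ gives $\sum_{i\le h}\val{X_i}>2^{j^*-1}$. So in all cases
\[
2^{j^*-h}\le2+2\sum_{i\le h}2^{-h}\val{X_i}.
\]
Summed over $h$, the right-hand side is at most $2b+4\lambda$. The total number of terms is at most $6\lambda(2b+4\lambda)+4\lambda+1$, and $\lambda\le2\,\OPT$.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:np}}\label{app:np}

An instance of \emph{Label Cover} is given by a simple bipartite graph $(U,V,E)$, a set $\Lambda$ of $\ell$ labels, and a map $\pi_{uv}:\Lambda\to\Lambda$ for each edge $uv$. A labeling $\sigma:U\cup V\to\Lambda$ satisfies $uv$ if $\pi_{uv}(\sigma(u))=\sigma(v)$. The \emph{value} of the instance is the largest fraction of edges satisfied by one labeling.

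\begin{theorem}[\cite{ALMSS98,Raz98,Fei98}]\label{thm:lc}
There is a constant $\eta>0$ such that the following holds for every integer $k\ge1$. A 3SAT formula of size $\nu$ can be transformed in time $\nu^{O(k)}$ into a Label Cover instance on a biregular graph with $\ell=2^{O(k)}$. The value is $1$ if the formula is satisfiable, and at most $2^{-\eta k}$ otherwise.
\end{theorem}

Replace each vertex of $U$ by $|V|$ clones, each vertex of $V$ by $|U|$ clones, and each edge by all edges between the corresponding clones. This preserves the value, as one sees by choosing a random clone of each vertex. We may therefore assume that the graph is $d$-regular with $|U|=|V|=N$. Given an integer $g\ge1$, set
\[
\tau=d+\ell,\qquad c=16g\tau,\qquad C=dc,\qquad L=(\ell+1)C.
\]
Taking disjoint copies of the instance changes none of these numbers, nor the value. So we may also assume that $N\ge L$. Let $W_0=(\tau+\ell)NC$ and $W=W_0+L$.

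\paragraph{Construction.} We first define a matrix $H$ whose rows and columns are indexed by \emph{nodes}. We call the position $(x,y)$ the arc $x\to y$, and $H(x,y)$ its capacity. There is one root $z$, and there are $\tau$ \emph{blocks}. Each block has two hubs $p$ and $p'$, a node for each vertex in $U\cup V$, and a \emph{label node} for each pair in $(U\cup V)\times\Lambda$. For all $u\in U$, $v\in V$ and $\alpha,\beta\in\Lambda$, each block has the following arcs:
\begin{itemize}
\item $z\to u\to(u,\alpha)$ and $(v,\beta)\to v\to z$, each of capacity $C$;
\item $(u,\alpha)\to p\to(v,\beta)$ and $(v,\beta)\to p'\to(u,\alpha)$, each of capacity $C$;
\item if $uv\in E$, a \emph{link} $(u,\alpha)\to(v,\pi_{uv}(\alpha))$ of capacity $c$.
\end{itemize}
The diagonal entry is $W_0-\tau NC$ at the root, $W_0-\ell NC$ at each hub, and $W_0$ at every other node. All other entries are zero. The lines of the root and of the hubs have sum exactly $W_0$. A label node is incident to at most $d\ell$ links, and so every line sum lies in $[W_0,W]$.

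We now raise all line sums to $W$. The total deficit of the rows equals that of the columns, so we can pair each missing unit in a row $x$ with a missing unit in a column $y$. For each such pair we add a new node $o$, with entries 1 at $(x,o)$ and $(o,y)$, and entry $W-1$ at $(o,o)$. We call the new off-diagonal entries \emph{light}.

The resulting matrix $A$ lies in $\calC$ and has value $W$. Its dimension $n$ is polynomial in $N$, $\ell$ and $g$. Since $n\ge2\tau N+1$ and $C\le L\le N$, we have $W\le(2\tau N+1)N\le n^2$.

\paragraph{(Completeness)} Suppose $\sigma$ satisfies all edges. We show that $\OPT(A)\le2\tau N$. Write $\hat w=(w,\sigma(w))$ for $w\in U\cup V$. Fix a perfect pairing of $U$ with $V$. Also fix a perfect pairing of the $N(\ell-1)$ unchosen pairs in $U\times\Lambda$ with the unchosen pairs in $V\times\Lambda$. We use the following permutations, each of which fixes all nodes not mentioned.
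\begin{enumerate}
\item For each block and each paired $u,v$, the cycle $z\to u\to\hat u\to p\to\hat v\to v\to z$, with weight $C$.
\item For each $uv\in E$, the cycles $\hat u\to\hat v\to p'\to\hat u$ in all blocks at once, with weight $c$.
\item For each two paired unchosen label nodes $x\in U\times\Lambda$ and $y\in V\times\Lambda$, the cycles $x\to p\to y\to p'\to x$ in all blocks at once, with weight $C$.
\end{enumerate}
Their weighted sum $X$ has value $\tau NC+Ndc+N(\ell-1)C=W_0$. Each arc between a hub and a label node carries exactly $C$. The arcs at vertex nodes carry at most $C$, and the links at most $c$. The root is moved by permutations of total weight $\tau NC$, and each hub by total weight $\ell NC$. Hence the diagonal capacities are respected too, and $X\le A$.

The remainder $A-X$ is an integer matrix in $\calC$ of value $L\le N$, so it needs at most $N$ terms. In total we use at most $\tau N+Nd+N(\ell-1)+N=2\tau N$ terms.

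\paragraph{(Soundness)} Suppose $A$ has a decomposition with at most $K=g\tau N$ terms. We show that the Label Cover instance has value at least $1/(128g^2)$. Note that $K=Nc/16\le NC/16$.

A term that uses a light entry has weight at most 1. Every other term fixes all the new nodes. Let $X$ be the sum of these other terms, restricted to the nodes of $H$. Then $X\le H$, and all lines of $X$ have the same sum, which is at least $W_0-K$. Consequently,
\begin{equation}\label{eq:slack}
\text{each line of $H-X$ that belongs to the root or to a hub has sum at most $K$.}
\end{equation}

Call a label node $x=(u,\alpha)$ \emph{open} if $X(u,x)>0$, and $y=(v,\beta)$ \emph{open} if $X(y,v)>0$. A permutation in the support of $H$ that maps $u$ to a label node must map $z$ to $u$. Likewise, one that maps a label node to $v$ must map $v$ to $z$. Each term therefore opens at most two nodes. We fix a block with at most $2K/\tau=2gN$ open nodes and work within it.

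Let $f(x)$ be the total entry of $X$ on the links at a label node $x$. For $x=(u,\alpha)$, the equality of its row sum and its column sum gives
\[
f(x)-X(u,x)=\bigl(C-X(x,p)\bigr)-\bigl(C-X(p',x)\bigr).
\]
By \eqref{eq:slack}, every set $S\subseteq U\times\Lambda$ thus satisfies
\begin{equation}\label{eq:transfer}
\Bigl|\sum_{x\in S}f(x)-\sum_{x=(u,\alpha)\in S}X(u,x)\Bigr|\le K.
\end{equation}
In the same way, \eqref{eq:transfer} holds for sets of nodes $y=(v,\beta)$, with $X(y,v)$ in place of $X(u,x)$. The equality of row and column sums at the vertex nodes gives
\[
\sum_\alpha X(u,(u,\alpha))=X(z,u)\le C\qquad\text{and}\qquad\sum_\beta X((v,\beta),v)=X(v,z)\le C.
\]
By \eqref{eq:slack}, we also have $\sum_{u\in U}X(z,u)\ge NC-K$. Applying \eqref{eq:transfer} to $S=U\times\Lambda$, we see that the links carry at least $NC-2K$ in total.

Call a vertex \emph{crowded} if it has more than $8g$ open label nodes. There are at most $N/4$ crowded vertices. Call a label node \emph{good} if it is open and its vertex is not crowded. We apply \eqref{eq:transfer} on each side to the label nodes that are not good. It shows that the links at these nodes carry at most $2K+NC/4$. The links between good nodes therefore carry at least
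\[
NC-4K-NC/4\ge NC/2,
\]
so there are at least $NC/(2c)=|E|/2$ such links.

Now give each vertex that has a good label node a uniformly random one of these labels, independently, and label the other vertices arbitrarily. For each link between good nodes, both ends are chosen with probability at least $1/(8g)^2$. Distinct links with both ends chosen correspond to distinct satisfied edges. The expected fraction of satisfied edges is thus at least $1/(128g^2)$.

\paragraph{Putting the Bounds Together.} Choose $k=O(\log(2g))$ such that $2^{-\eta k}<1/(128g^2)$. Satisfiable formulas then give $\OPT(A)\le2\tau N$, and unsatisfiable ones give $\OPT(A)>g\tau N$. For constant $g$ the reduction takes polynomial time, which proves the first statement.

For the second, take $g=2^{\lceil\log^{\kappa}\nu\rceil}$ with a constant $\kappa>1/\eps$. The reduction then takes quasi-polynomial time, and $\log n=O(\log^{\kappa+1}\nu)$. The gap is $g/2=2^{\Omega((\log n)^{\kappa/(\kappa+1)})}$, which exceeds $2^{\log^{1-\eps}n}$ for large $\nu$. \qed

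\end{document}
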